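\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}

\title{Sharp accuracy of the spectral element method for acoustic and elastic waves at high frequency on unstructured meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $Q^k$ ($k\ge2$) spectral element method with Gauss--Lobatto quadrature is used to propagate acoustic and elastic waves over many wavelengths on unstructured quadrilateral and hexahedral meshes. We determine its accuracy in this regime, for piecewise smooth media with smooth clamped or free boundaries. For waves of frequency at most $\omega$, the relative nodal error at every time $t$ is bounded by a constant times
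\[
\eta^{k+1}+\tau_2\eta^k+\omega t\,(\eta^{2k}+\tau_1\eta^{2k-1}+\tau_2\eta^{2k-2}),\qquad \eta=\omega h,
\]
where $\tau_1,\tau_2$ measure the distortion of the cells. Each of the orders $2k$, $2k-1$, $2k-2$ is attained. The elastic case rests on a discrete Korn inequality, which we prove for every nondegenerate trilinear hexahedron. For $k\ge4$, a different diagonal mass matrix on the same space restores the order $2k$ on general hexahedral meshes. Parabolic and Schr\"odinger equations are also treated.
\end{abstract}

\section{Introduction}

The cost of a wave simulation is set by the number of grid points per wavelength. Kreiss and Oliger \cite{KO} showed by Fourier analysis how this number depends on the distance travelled. To follow a wave for $N$ periods with relative error $\epsilon$, a difference scheme with dispersion error of order $p$ needs about $(N/\epsilon)^{1/p}$ points per wavelength.

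The spectral element method is the continuous $Q^k$ finite element method in which every integral is computed by the $(k+1)$-point Gauss--Lobatto rule. Its mass matrix is diagonal, and it is a standard tool of computational seismology \cite{KT}. On uniform grids in homogeneous media its dispersion error has order $p=2k$ \cite{Cohen,AW}; see \cite{DS} for elastic waves. Applications, however, have variable coefficients, free surfaces and unstructured hexahedral meshes, where Fourier analysis is not available.

Error estimates in norms allow variable coefficients and boundaries, but they usually concern a fixed smooth solution on a fixed time interval \cite{BD,MR}. In that setting Li, Appel\"o and Zhang \cite{LAZ}, building on \cite{LZ}, proved order $k+2$ at the nodes of smoothly mapped rectangular meshes for scalar Dirichlet problems. They point out that dispersion analysis gives no bound on a norm of the error, and their theory excludes unstructured meshes. Durufl\'e, Grob and Joly \cite{DGJ} estimated the error for the scalar equation on nonaffine meshes. A loss of accuracy on distorted hexahedra is reported there and in the dispersion computations for periodic meshes in \cite{CP}.

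Order $2k$ is also known for eigenvalues and in negative norms under suitable conditions on the quadrature \cite{BO,DDW,Geevers}, with constants that are not explicit in the frequency. Frequency-explicit bounds are known for Galerkin approximations of the Helmholtz equation \cite{IB,GS,CFS}. These works do not treat Gauss--Lobatto quadrature on distorted cells.

In this paper we prove the law of Kreiss and Oliger, with the sharp exponent, for the spectral element method on unstructured meshes. There are four results.
\begin{enumerate}
\item The discrete elastic energy has no spurious zero modes on any nondegenerate trilinear hexahedron (Theorem \ref{thm:korn}). This does not follow from a degree count, because the nodal values of the strain do not determine a polynomial of its degree.
\item The bound in the abstract holds with a constant independent of $h$, $\omega$ and $t$ (Theorem \ref{thm:wave}). Hence $p=2k$ on smoothly mapped grids, $p=2k-1$ on general quadrilateral meshes, and $p=2k-2$ on general hexahedral meshes.
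\item For $k\ge4$, the loss on hexahedra can be removed while keeping the space $V^h$ and a diagonal mass matrix (Theorem \ref{thm:cure}).
\item For the standard method the two reduced orders cannot be improved, even for a plane wave in a homogeneous medium. On hexahedral meshes the nodal error at fixed times can be of order $k$ only (Theorem \ref{thm:sharp}).
\end{enumerate}
For the common choice $k=4$, the number of points per wavelength therefore grows like $(N/\epsilon)^{1/8}$, $(N/\epsilon)^{1/7}$ or $(N/\epsilon)^{1/6}$, depending on the mesh. The order $2k-1$ is caused by Bragg scattering from the mesh. As far as we know, the Korn inequality, the frequency-explicit bound and the proofs of sharpness are new. We consider semi-discrete schemes of fixed degree on exactly represented domains.

Section \ref{sec:setup} contains the notation and assumptions. Coercivity is proved in Section \ref{sec:korn}, and the quadrature error is estimated in Section \ref{sec:quad}. Section \ref{sec:ell} treats the elliptic projection and Section \ref{sec:main} the three evolution equations. The modified mass matrix is constructed in Section \ref{sec:cure}. Examples attaining the bounds are given in Section \ref{sec:sharp}, and Section \ref{sec:end} concludes.

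\section{Equations, notation, and assumptions}\label{sec:setup}

\subsection{Problem setup}
Let $d\in\{2,3\}$, and let $\Omega$ be a flat torus or a bounded domain in $\mathbb R^d$ with smooth boundary. Finitely many disjoint smooth closed hypersurfaces, which do not meet $\partial\Omega$, may divide $\Omega$ into layers. Put
\[
\cL u=-\rho^{-1}\nabla\cdot(\mathbf a\nabla u),\qquad
A(u,v)=\int_\Omega\mathbf a\nabla u:\nabla v,\qquad (u,v)=\int_\Omega\rho\,u\cdot v .
\]
The density $\rho>0$ and the coefficient $\mathbf a$ are smooth on the closure of each layer. In the \emph{acoustic case}, $u$ is scalar and $\mathbf a$ is a symmetric positive definite matrix. In the \emph{elastic case}, $u$ has $d$ components, and $\mathbf a$ is a symmetric map on matrices that vanishes on skew matrices and is positive definite on symmetric ones.

On each component of $\partial\Omega$ we impose either $u=0$ or $(\mathbf a\nabla u)\mathbf n=0$. Let $V\subset H^1$ incorporate the first condition. The form $A$ on $V$ defines $\cL$ as a nonnegative self-adjoint operator. We consider
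\begin{equation}\label{eq:pde}
u_{tt}+\cL u=0,\qquad u_t+\cL u=0,\qquad iu_t=\cL u,
\end{equation}
with $u(0)=u_0$ and, for the first equation, $u_t(0)=u_1$.

Each cell $K$ of the mesh lies in one layer and is the bijective image of $\hat K=[-1,1]^d$ under a map $F_K=\Phi_K\circ B_K$. We assume, with constants independent of the cell and the mesh, that
\begin{itemize}
\item $B_K$ is multilinear, $|DB_K|\le Ch_K$ and $\det DB_K\ge ch_K^d$;
\item $\Phi_K$ has bounded derivatives of each order, and $\det D\Phi_K\ge c$.
\end{itemize}
The mesh is conforming: cells meet in common vertices, edges or faces, on which their parametrizations agree up to a symmetry of $\hat K$. We put $h=\max h_K$. Neither quasi-uniformity nor any relation between the shapes of neighbors is assumed.

We identify functions on $K$ and $\hat K$. We write $\partial_i=\partial/\partial\xi_i$ for reference derivatives, $B_i=\partial_iB_K$, $B_{ij}=\partial_i\partial_jB_K$, and $J=\det DF_K$. Let $N_i$ and $n_i$ be the $i$-th columns of the cofactor matrices of $DF_K$ and $DB_K$, so that $N_i=(\operatorname{cof}D\Phi_K)n_i$. For $d=3$ we have $n_1=B_2\times B_3$. The vector $n_i$ has degree at most $d-1$ in $\xi_i$ and at most one in the other variables. The distortion parameters are
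\[
\tau_j=\max_{K,i}\ h_K^{1-d}\,\|\partial_i^jn_i\|_{L^\infty(\hat K)},\qquad j=1,2 .
\]
They are always bounded. Both vanish for smoothly mapped Cartesian grids. We have $\tau_2=0$ for $d=2$ and for terrain-following meshes over a Cartesian grid. If cells of size $H$ are subdivided uniformly, then $\tau_j\le C(h/H)^j$.

Fix $k\ge2$, and let $V^h=\{v\in V: v\circ F_K\in Q^k\text{ for all }K\}$, componentwise in the elastic case. Let $\langle\cdot,\cdot\rangle_h$ and $A_h$ be obtained from $(\cdot,\cdot)$ and $A$ by Gauss--Lobatto quadrature on $\hat K$. Define $\cL_h$ on $V^h$ by $\langle\cL_hu,v\rangle_h=A_h(u,v)$, and let $I$ denote nodal interpolation. The semi-discrete schemes are \eqref{eq:pde} with $\cL_h$ in place of $\cL$, and with data $Iu_0$ and $Iu_1$.

\subsection{Notation and basic tools}
We write $\|u\|^2=(u,u)$ and $\|u\|_{l^2}^2=\langle u,u\rangle_h$. Sobolev norms $\|u\|_j$ are taken layer by layer. The notation $X\lesssim Y$ means $X\le CY$, where $C$ depends only on $k$, the boundary value problem and the mesh constants above. For $v\in V^h$, the $L^2$ norms of $v$ and $\nabla v$ on a cell are equivalent to their quadrature versions. Scaling the Sobolev inequality gives
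\begin{equation}\label{eq:sob}
h_K^{d/2}\|g\|_{L^\infty(K)}\lesssim\sum_{j\le2}h_K^j\|D^jg\|_{L^2(K)} .
\end{equation}

The \emph{frequency} of an eigenfunction of $\cL$ or $\cL_h$ is the square root of its eigenvalue. Let $S_\omega$ be the span of the eigenfunctions of $\cL$ of frequency at most $\omega$, and let $\omega_1$ be the smallest positive frequency. Throughout, $\omega\ge\omega_1$ and
\[
\eta=\omega h\le1,\qquad \eps=\eta^k+\tau_2\eta^{k-1},\qquad
\delta=\eta^{2k}+\tau_1\eta^{2k-1}+\tau_2\eta^{2k-2}.
\]
Since $k\ge2$,
\begin{equation}\label{eq:rel}
\eps^2\lesssim\delta\lesssim\eta\eps,\qquad \eps\lesssim\eta,\qquad h\lesssim\eta .
\end{equation}
We put $\en v=\|\nabla v\|+\omega\|v\|$ and $A_h^\omega=A_h+\omega^2\langle\cdot,\cdot\rangle_h$.

We use the following inequality of Davis and Kahan \cite{DK}.

\begin{lemma}\label{lem:dk}
Let $S_1,S_2$ be bounded self-adjoint operators on two Hilbert spaces, with spectra on opposite sides of an interval of length $g>0$. Then $\|X\|\le g^{-1}\|S_1X-XS_2\|$ for every bounded $X$.
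\end{lemma}
\begin{proof}
If $S_1$ has the larger spectrum, then $X=\int_0^\infty e^{-sS_1}(S_1X-XS_2)e^{sS_2}ds$. The other case follows by changing signs.
\end{proof}

\subsection{Elliptic regularity}
For $z$ in the domain of $\cL$ and $j\ge0$, the standard estimate for boundary and transmission problems \cite[Ch.~4]{McLean} reads
\begin{equation}\label{eq:reg}
\|z\|_{j+2}\lesssim\|\cL z\|_j+\|z\| .
\end{equation}
Hence $\|z\|_j\lesssim\omega^j\|z\|$ for $z\in S_{4\omega}$ and each fixed $j$. Put
\[
M_K(z)=\max_{j\le2k+2}\omega^{-j}\|D^jz\|_{L^\infty(K)} .
\]
By \eqref{eq:sob},
\begin{equation}\label{eq:M}
\sum_Kh_K^dM_K(z)^2\lesssim\|z\|^2,\qquad \|Iz\|_{l^2}\lesssim\|z\|,\qquad z\in S_{4\omega}.
\end{equation}

\section{The discrete Korn inequality}\label{sec:korn}

On a multilinear cell, the strain is represented by the matrix
\[
s=2DB^T(\operatorname{sym}\nabla u)DB,\qquad s_{ij}=B_i\cdot\partial_ju+B_j\cdot\partial_iu .
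\]
For $u\in(Q^k)^d$ its entries can have degree $k+1$, while there are only $k+1$ nodes in each direction.

\begin{theorem}\label{thm:korn}
Let $k\ge2$, and let $B$ be multilinear with $\det DB>0$ on $\hat K$. If $u\in(Q^k)^d$ and $s$ vanishes at all Gauss--Lobatto points, then $s\equiv0$. Thus $u$ is an infinitesimal rigid motion.
\end{theorem}

\begin{proof}
Put $w_i=B_i\cdot u$. Since $B_{ii}=0$, we have $s_{ij}=\partial_jw_i+\partial_iw_j-2B_{ij}\cdot u$.

\emph{Step 1: two variables.} Let $B$ and $u$ depend on $(\xi_1,\xi_2)$ only and take values in $\mathbb R^2$ or $\mathbb R^3$. Suppose that $s_{11},s_{12},s_{22}$ vanish at the nodes. We claim that
\begin{equation}\label{eq:surf}
w_1=w_1(\xi_2),\quad w_2=w_2(\xi_1),\quad \deg w_i\le k,\quad 2B_{12}\cdot u=w_1'+w_2' .
\end{equation}
Here $B_{12}$ is constant, and $s_{12}\in Q^k$, so $s_{12}\equiv0$. Let $p(\xi_1)$ and $q(\xi_2)$ be the coefficients of $\xi_2^k$ and $\xi_1^k$ in $B_{12}\cdot u$. They are also the coefficients of $\xi_2^{k+1}$ in $w_1$ and of $\xi_1^{k+1}$ in $w_2$. Let $\gamma$ be the coefficient of $\xi_1^k\xi_2^k$ in $B_{12}\cdot u$. The corresponding coefficient in $s_{12}$ is $2k\gamma$, so $\gamma=0$.

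The polynomial $\partial_2w_2=s_{22}/2$ has degree at most $k-1$ in $\xi_2$. It therefore vanishes on each line where $\xi_1$ is a node. Hence
\[
\partial_2w_2=Z(\xi_1)\,q'(\xi_2),
\]
where $Z$ is the monic polynomial of degree $k+1$ that vanishes at the nodes. As $\gamma=0$, it follows that $w_2$ has no term in $\xi_2^k$. The coefficient of $\xi_2^k$ in $s_{12}$ is then $(k+1)p-2p$, so $p=0$. By symmetry $q=0$. This proves \eqref{eq:surf}, and the theorem for $d=2$.

\emph{Step 2: leading coefficients for $d=3$.} Write $u=U\xi_3^k+W\xi_3^{k-1}+\cdots$, and $B_i=B_i^0+\xi_3B_{i3}$ for $i=1,2$. The vectors $U,W,B_i^0,B_{i3},B_3$ depend only on $(\xi_1,\xi_2)$, and $\mathbf c=B_{123}$ is constant.

Let $x,y$ be nodes of $[-1,1]$. Apply Step 1 on the plane $\xi_2=y$. There $w_1$ is a polynomial of degree at most $k$ in $\xi_3$ alone; call its coefficient of $\xi_3^k$ $\alpha(y)$. Moreover $w_3$ is independent of $\xi_3$, and $2B_{13}\cdot u=\partial_3w_1+\partial_1w_3$. Define $\beta(x)$ in the same way from $w_2$ on the plane $\xi_1=x$. Comparing coefficients of $\xi_3^k$ and $\xi_3^{k-1}$, we find at the point $(x,y)$ that
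\begin{gather}
B_3\cdot U=B_{13}\cdot U=B_{23}\cdot U=0,\label{eq:k1}\\
B_3\cdot W=0,\qquad B_{13}\cdot W=\tfrac k2\alpha(y),\qquad B_{23}\cdot W=\tfrac k2\beta(x),\label{eq:k2}\\
B_1^0\cdot U=(1-\tfrac k2)\alpha(y),\qquad B_2^0\cdot U=(1-\tfrac k2)\beta(x).\label{eq:k3}
\end{gather}

We claim that $\mathbf c\cdot U(x,y)=0$. Suppose not. The vectors $B_1^0,B_2^0,B_3$ form a basis, so \eqref{eq:k1} and \eqref{eq:k3} imply that $k\ne2$ and that $\alpha(y)$ or $\beta(x)$ is nonzero. By symmetry assume $\alpha(y)\ne0$. By \eqref{eq:k2}, $B_3$ and $B_{13}$ are linearly independent at $(x,y)$. Both are orthogonal to $U$ and $\mathbf c$ is not, so $\det(B_3,B_{13},\mathbf c)\ne0$ there.

This determinant equals $\partial_1\Theta$, where $\Theta=\det(B_3,B_{13},B_{23})$ is affine in $\xi_1$. On the other hand, \eqref{eq:k3} gives $U(x',y)\ne0$ for every node $x'$. Then \eqref{eq:k1} gives $\Theta(x',y)=0$ for every node $x'$, so $\partial_1\Theta(x,y)=0$. This contradiction proves the claim.

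\emph{Step 3.} Since $\mathbf c\cdot U\in Q^k$, it vanishes identically. It follows that $B_{13}\cdot U$ and $B_{23}\cdot U$ belong to $Q^k$, and they vanish identically by \eqref{eq:k1}. For $i,j\le2$, the coefficient of $\xi_3^{k+1}$ in $s_{ij}$ is
\[
\partial_j(B_{i3}\cdot U)+\partial_i(B_{j3}\cdot U)-2B_{ij3}\cdot U=0 .
\]
The entries $s_{i3}$ always have degree at most $k$ in $\xi_3$. The same argument applies to $\xi_1$ and $\xi_2$. Thus all $s_{ij}$ lie in $Q^k$, and $s\equiv0$.
\end{proof}

\begin{corollary}\label{cor:coer}
For sufficiently small $h$, we have $\en v^2\lesssim A_h^\omega(v,v)$ for all $v\in V^h$.
\end{corollary}
\begin{proof}
Only the elastic case needs a proof. The normalized multilinear maps form a compact set modulo translations. On $(Q^k)^d$, the quadrature norm of $s$ and its $L^2$ norm depend continuously on the map. They have the same kernel, of fixed dimension $d(d+1)/2$, so they are uniformly equivalent.

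Replacing $\Phi_K$ by its affine Taylor polynomial makes $F_K$ multilinear and changes $DF_K$ by $O(h_K^2)$. Hence
\[
\|\operatorname{sym}\nabla v\|^2\lesssim A_h(v,v)+h^2\|\nabla v\|^2 .
\]
Now apply Korn's inequality $\|v\|_1\lesssim\|\operatorname{sym}\nabla v\|+\|v\|$ and absorb the last term.
\end{proof}

\section{Quadrature error estimates}\label{sec:quad}

Let $Q$ be the Gauss--Lobatto rule on $[-1,1]$, and let $[f,g]=Q(f\cdot g)$. For a function $g$ on $[-1,1]$, put $r(g)=(Ig-g)'$. The rule is exact to degree $2k-1$, so we have the familiar summation by parts formula
\begin{equation}\label{eq:sbp}
[g,v']+[g',v]=g\cdot v\big|_{-1}^1-[r(g),v],\qquad \deg v\le k .
\end{equation}

\begin{lemma}\label{lem:1d}
We have $[r(\xi^j),\xi^l]=0$ if $j\le k$ or $j+l\le2k$. If $j>k$ and $j+l=2k+1$, then $[r(\xi^j),\xi^l]=\gamma_k$, where $\gamma_k\ne0$ depends only on $k$. For smooth $g$ and $v$,
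\begin{equation}\label{eq:1d}
|[r(g),v]|\lesssim\sum_{l=0}^k\|g^{(2k+1-l)}\|_\infty\|v^{(l)}\|_\infty .
\end{equation}
\end{lemma}
\begin{proof}
If $j\le k$, then $r(\xi^j)=0$. In the other cases $l\le k$, and by \eqref{eq:sbp} the bracket is the quadrature error for $(\xi^{j+l})'$. This error is zero for $j+l\le2k$ and nonzero for $j+l=2k+1$.

For \eqref{eq:1d}, expand $v$ to degree $k-1$. The functional $g\mapsto[r(g),\xi^l]$ vanishes on polynomials of degree $2k-l$, which gives the terms with $l<k$. The Taylor remainder gives the term with $l=k$.
\end{proof}

On $\hat K$, let $[\cdot,\cdot]$ denote the tensor product rule, and let $r_i$ be $r$ acting in the variable $\xi_i$. Define the fluxes $G_i(w)=(\mathbf a\nabla w)N_i$ and the residual
\[
\cR(w,v)=A_h(Iw,v)-\langle\cL w,v\rangle_h .
\]

\begin{lemma}\label{lem:id}
For $w\in S_{4\omega}$ and $v\in V^h$, we have $\cR(w,v)=\sum_K\cR_K(w,v)$, where
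\begin{equation}\label{eq:id}
\cR_K(w,v)=\sum_{i=1}^d\Big([r_i(w),G_i(v)]-[r_i(G_i(w)),v]\Big).
\end{equation}
\end{lemma}
\begin{proof}
At the nodes, $\partial_iIw=\partial_iw+r_i(w)$. By the symmetry of $\mathbf a$,
\[
J\,\mathbf a\nabla Iw:\nabla v=\sum_i\big(G_i(w)\cdot\partial_iv+r_i(w)\cdot G_i(v)\big)
\]
there. The Piola identity gives $\rho J\cL w=-\sum_i\partial_iG_i(w)$. Apply \eqref{eq:sbp} on each grid line. This produces \eqref{eq:id}, together with quadrature sums of $\pm G_i(w)\cdot v$ over the faces.

On a face, $\pm N_i$ is the outer normal times the surface element. The sums over interior faces therefore cancel, because $v$ and the normal flux of $w$ are continuous. Those over $\partial\Omega$ vanish by the boundary conditions.
\end{proof}

\begin{lemma}\label{lem:res}
Let $w,z\in S_{4\omega}$ and $v\in V^h$, and let $y\in V$ satisfy $\|y\|_2<\infty$. Then
\begin{align}
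|\cR(w,v)|&\lesssim\omega\eps\|w\|\,\en v,\label{eq:r1}\\
|\cR(w,Iz)|&\lesssim\omega^2\delta\|w\|\,\|z\|,\label{eq:r2}\\
|\cR(w,Iy)|&\lesssim\eta\eps\|w\|\,\big(\|y\|_2+\omega\|y\|_1+\omega^2\|y\|\big).\label{eq:r3}
\end{align}
\end{lemma}
\begin{proof}
Fix $K$, and put $\eta_K=\omega h_K$ and $\kappa=1+\tau_1/\eta_K+\tau_2/\eta_K^2$. Then $\kappa\eta_K^{k+1}\lesssim\eps$ and $\kappa\eta_K^{2k}\le\delta$.

The map $B_K$ is affine along each coordinate line, and $n_i$ is at most quadratic in $\xi_i$. For any $g$ that is smooth on $K$ and any $j\le2k+1$, the chain and product rules give
\begin{equation}\label{eq:der}
|\partial_i^jg|\lesssim\eta_K^jM_K(g),\qquad
|\partial_i^jG_i(g)|\lesssim h_K^{d-1}\omega\kappa\,\eta_K^jM_K(g).
\end{equation}
In particular, $|r_i(g)|\lesssim\eta_K^{k+1}M_K(g)$.

Let $v\in Q^k$. Then $|G_i(v)|\lesssim h_K^{d-1}\|\nabla v\|_\infty$, and $|\partial_i^lv|\lesssim h_K\|\nabla v\|_\infty$ for $l\ge1$. Using \eqref{eq:1d} for the second term of \eqref{eq:id}, we get
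\begin{equation}\label{eq:loc1}
|\cR_K(w,v)|\lesssim h_K^d\,\omega\eps M_K(w)\big(\|\nabla v\|_{L^\infty(K)}+\omega\|v\|_{L^\infty(K)}\big).
\end{equation}

Next let $v=Ig$ with $g$ smooth on $K$. At the nodes, $v=g$ and
\[
|G_i(v)-G_i(g)|\lesssim h_K^{d-2}\eta_K^{k+1}M_K(g).
\]
Replacing $v$ by $g$ in \eqref{eq:id} thus costs at most $Ch_K^d\omega^2\eta_K^{2k}M_K(w)M_K(g)$. After this replacement, apply \eqref{eq:1d} and \eqref{eq:der} to both brackets. Each resulting term contains $2k+1$ derivatives and one flux. Therefore
\begin{equation}\label{eq:loc2}
|\cR_K(w,Ig)|\lesssim h_K^d\,\omega^2\delta\,M_K(w)M_K(g).
\end{equation}
Summing \eqref{eq:loc1} and \eqref{eq:loc2} with the help of \eqref{eq:M} proves \eqref{eq:r1} and \eqref{eq:r2}.

For \eqref{eq:r3}, let $\pi$ be the affine function of the physical coordinates for which $y-\pi$ and its gradient have mean zero on $K$. The Poincar\'e inequality and \eqref{eq:sob} give
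\begin{equation}\label{eq:pi}
h_K^{d/2}\|y-\pi\|_{L^\infty(K)}\lesssim h_K^2\|D^2y\|_{L^2(K)} .
\end{equation}
Apply \eqref{eq:loc1} to $I(y-\pi)$ and \eqref{eq:loc2} to $g=\pi$. Then sum over $K$ and use $\delta\lesssim\eta\eps$.
\end{proof}

\section{Error estimates for the elliptic projection}\label{sec:ell}

In this section $\eta\le\eta_0$, where $\eta_0$ is a sufficiently small constant. In particular, Corollary \ref{cor:coer} applies. Put
\[
T=(1+\omega^{-2}\cL)^{-1},\qquad T_h=(1+\omega^{-2}\cL_h)^{-1},\qquad
\cD=T_hI-IT\quad\text{on }S_{4\omega}.
\]
Thus $\cD u$ is the nodal error of the discrete elliptic projection of $Tu$.

To compare the two operators on rough data, define $\iota:V^h\to L^2$ cell by cell by
\[
\iota\psi=\frac{I(\rho J\psi)}{\rho J}.
\]
Clearly $\|\iota\psi\|$ and $\|\psi\|_{l^2}$ are equivalent.

\begin{lemma}\label{lem:rough}
For $z\in S_{4\omega}$, we have $\|\iota Iz-z\|\lesssim\eps\|z\|$. For $\psi\in V^h$ and $y=T\iota\psi$,
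\begin{equation}\label{eq:rough}
\en{T_h\psi-Iy}\lesssim\omega\eta\|\psi\|_{l^2},\qquad
\|\iota T_h\psi-T\iota\psi\|\lesssim\eta\|\psi\|_{l^2}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\det DB_K=n_i\cdot B_i$, and $B_i$ is independent of $\xi_i$. As in \eqref{eq:der}, it follows that $|\partial_i^{k+1}(\rho Jz)|\lesssim h_K^d\eps M_K(z)$. The first claim now follows from \eqref{eq:M} and the bound $\|g-Ig\|_\infty\lesssim\sum_i\|\partial_i^{k+1}g\|_\infty$.

Normalize $\|\psi\|_{l^2}=1$. By \eqref{eq:reg}, $\|y\|_j\lesssim\omega^j$ for $j\le2$. Since $\det DB_K\in Q^2$, the map $\iota$ preserves constants on $K$ up to a relative error $O(h_K)$. Comparing $y$ with its cell means and using \eqref{eq:sob} gives
\begin{equation}\label{eq:iy}
\|\iota Iy-y\|\lesssim h\|y\|_1+h^2\|y\|_2\lesssim\eta .
\end{equation}

Put $\chi=\psi-Iy$. For $v\in V^h$,
\begin{align*}
A_h^\omega(T_h\psi-Iy,v)={}&\omega^2\big(\langle\chi,v\rangle_h-(\iota\chi,v)\big)+\omega^2(y-\iota Iy,v)\\
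&+A(y,v)-A_h(Iy,v).
\end{align*}
The first difference vanishes on a cell where $v$ is constant. The first term is therefore $O(\omega^2h\|\nabla v\|)$. The second term is $O(\omega^2\eta\|v\|)$ by \eqref{eq:iy}.

For the last difference, take $\pi$ as in \eqref{eq:pi}, and let $\sigma=\mathbf a(\mathbf x_K)\nabla\pi$ for some point $\mathbf x_K\in K$. Both $\mathbf a\nabla y$ in $L^2(K)$ and $\mathbf a\nabla Iy$ in the quadrature norm are within $Ch_K\|y\|_{H^2(K)}$ of the constant $\sigma$. It remains to bound the quadrature error for $\sum_i(\sigma N_i)\cdot\partial_iv$. If $D\Phi_K$ is frozen, this integrand lies in $Q^{k+1}\subset Q^{2k-1}$ and the error is zero. Freezing causes a relative error $O(h_K)$. Hence the last difference is $O(h\|y\|_2\|\nabla v\|)$.

All three terms are $O(\omega\eta\en v)$, and coercivity proves the first estimate in \eqref{eq:rough}. The second follows from the first and \eqref{eq:iy}.
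\end{proof}

\begin{lemma}\label{lem:ell}
For $u,z\in S_{4\omega}$,
\[
\en{\cD u}\lesssim\omega\eps\|u\|,\qquad
\|\cD u\|_{l^2}\lesssim\eta\eps\|u\|,\qquad
|\langle\cD u,Iz\rangle_h|\lesssim\delta\|u\|\,\|z\| .
\]
\end{lemma}
\begin{proof}
Let $w=Tu$. Since $\omega^2u=\cL w+\omega^2w$, we have
\begin{equation}\label{eq:D}
A_h^\omega(\cD u,v)=-\cR(w,v),\qquad
\omega^2\langle\cD u,\psi\rangle_h=-\cR(w,T_h\psi)
\end{equation}
for all $v,\psi\in V^h$. The first estimate follows from \eqref{eq:r1}.

For the second, write $T_h\psi=Iy+(T_h\psi-Iy)$ with $y=T\iota\psi$. Use \eqref{eq:r3} for the first part, and \eqref{eq:r1} with \eqref{eq:rough} for the second.

For the third, write $T_hIz=ITz+\cD z$. By \eqref{eq:r2}, \eqref{eq:r1} and the first estimate, the pairing is at most $C(\delta+\eps^2)\|u\|\|z\|$. Now use \eqref{eq:rel}.
\end{proof}

Only those components of $\cD u$ that resonate with the wave can accumulate in time. The next lemma shows that they have size $\delta$. Let $\Pi$ be the spectral projection of $\cL_h$ onto frequencies at most $2\omega$.

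\begin{lemma}\label{lem:low}
For $u\in S_{4\omega}$, we have $\|\Pi\cD u\|_{l^2}\lesssim\delta\|u\|$. Moreover, each eigenvalue of $\cL_h$ in $[0,4\omega^2]$ lies within $C\omega^2\delta$ of an eigenvalue of $\cL$.
\end{lemma}
\begin{proof}
Let $P$ be the orthogonal projection onto $S_{4\omega}$, and put
\[
X=(1-P)\iota\Pi,\qquad Y=\iota T_h-T\iota .
\]
We have $T_h\ge1/5$ on the range of $\Pi$ and $T\le1/17$ on the range of $1-P$. Since $XT_h-TX=(1-P)Y\Pi$, Lemma \ref{lem:dk} gives $\|X\|\lesssim\|Y\Pi\|$.

Let $\varphi=\Pi\varphi$ have unit norm, and put $z=P\iota\varphi$. By Lemma \ref{lem:rough},
\[
\|\varphi-Iz\|_{l^2}\lesssim\|\iota\varphi-z\|+\|z-\iota Iz\|\lesssim\|X\|+\eps .
\]
The identity
\[
YIz=\iota\cD z+(\iota ITz-Tz)+T(z-\iota Iz)
\]
shows that $\|YIz\|\lesssim\eps$. Also $\|Y\|\lesssim\eta$ by \eqref{eq:rough}. Hence
\[
\|X\|\lesssim\eps+\eta(\|X\|+\eps).
\]
For small $\eta_0$ this yields $\|X\|\lesssim\eps$, and so $\|\varphi-Iz\|_{l^2}\lesssim\eps$. Lemma \ref{lem:ell} now gives
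\[
|\langle\cD u,\varphi\rangle_h|\lesssim(\delta+\eta\eps^2)\|u\|\lesssim\delta\|u\| .
\]

Finally, suppose in addition that $T_h\varphi=\theta\varphi$. Let $g$ be the distance from $\theta$ to the spectrum of $T$ on $S_{4\omega}$. If $g>0$, then
\[
\tfrac12\le\langle Iz,\varphi\rangle_h=\langle\cD(\theta-T)^{-1}z,\varphi\rangle_h\lesssim\delta/g .
\]
Thus $g\lesssim\delta$, which is the second claim.
\end{proof}

\section{Accuracy of the semi-discrete schemes}\label{sec:main}

In this section the data are orthogonal to the kernel of $\cL$. The kernel contains only constants or rigid motions.

\subsection{The hyperbolic problem}

\begin{theorem}\label{thm:wave}
Let $k\ge2$, $\omega\ge\omega_1$, $\eta=\omega h\le1$ and $u_0,u_1\in S_\omega$. In both the acoustic and the elastic case, for all $t\ge0$,
\begin{align*}
\|u_h(t)-u(t)\|_{l^2}\le C\Big(&\eta^{k+1}+\tau_2\eta^k+\omega t\,\big(\eta^{2k}+\tau_1\eta^{2k-1}+\tau_2\eta^{2k-2}\big)\Big)\\
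&\times\big(\|u_0\|+\|\cL^{-1/2}u_1\|\big).
\end{align*}
The constant $C$ is independent of $h$, $\omega$, $t$ and the data.
\end{theorem}

\begin{proof}
The factor in the statement is $\eta\eps+\omega t\delta$. It decreases by at least a factor $2$ when $\omega$ is halved. By summing over dyadic bands, we may therefore assume that the data contain only frequencies in $(\omega/2,\omega]$. Put $\mathcal E=\|u_0\|+\|u_1\|/\omega$, so that $\|u(t)\|\lesssim\mathcal E$.

Since $\cL_h\ge0$,
\begin{equation}\label{eq:stab}
\|u_h(t)\|_{l^2}\le\|Iu_0\|_{l^2}+t\|Iu_1\|_{l^2}.
\end{equation}
With \eqref{eq:M}, this settles the case $\eta>\eta_0$.

Let $\eta\le\eta_0$. Let $\Pi_0,\Pi_1,\Pi_2$ be the spectral projections of $\cL_h$ for the frequency intervals $[0,\omega/4]$, $(\omega/4,2\omega]$ and $(2\omega,\infty)$. On the band under consideration, $T_h\Pi_jI-\Pi_jIT=\Pi_j\cD$. For $j=0$ and $j=2$, the spectra of $T_h$ and $T$ are separated by a fixed gap. Lemmas \ref{lem:dk}, \ref{lem:ell} and \ref{lem:low} give, for $z$ in the band,
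\begin{equation}\label{eq:out}
\|\Pi_0Iz\|_{l^2}\lesssim\delta\|z\|,\qquad \|\Pi_2Iz\|_{l^2}\lesssim\eta\eps\|z\| .
\end{equation}
For $j=1$, put
\[
\mathcal Z=\cL_h\Pi_1I-\Pi_1I\cL=-\omega^2T_h^{-1}\Pi_1\cD T^{-1}.
\]
Here $T_h^{-1}\le5$ and $T^{-1}\le2$, so Lemma \ref{lem:low} gives
\begin{equation}\label{eq:mid}
\|\mathcal Zz\|_{l^2}\lesssim\omega^2\delta\|z\| .
\end{equation}

The function $\theta_h=\Pi_1(u_h-Iu)$ has zero initial data and satisfies $\theta_h''+\cL_h\theta_h=-\mathcal Zu$. Its frequencies exceed $\omega/4$. By Duhamel's formula,
\[
\|\theta_h(t)\|_{l^2}\le\frac4\omega\int_0^t\|\mathcal Zu\|_{l^2}\,ds\lesssim\omega t\delta\,\mathcal E .
\]
For the other two components, use
\[
u_h(t)=\cos(t\cL_h^{1/2})Iu_0+\cL_h^{-1/2}\sin(t\cL_h^{1/2})Iu_1 .
\]
By \eqref{eq:out},
\[
\|\Pi_0u_h\|_{l^2}\lesssim(1+\omega t)\delta\,\mathcal E,\qquad
\|\Pi_2u_h\|_{l^2}\lesssim\eta\eps\,\mathcal E .
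\]
The terms $\Pi_0Iu$ and $\Pi_2Iu$ are bounded by \eqref{eq:out} directly. Since $\delta\lesssim\eta\eps$, the proof is complete.
\end{proof}\begin{corollary}
Let $h\le1$, and let the data be not necessarily band-limited. Then for all $t\ge0$,
\begin{align*}
\|u_h(t)-u(t)\|_{l^2}\lesssim\Big(&h^{k+1}+\tau_2h^k+t\big(h^{2k}+\tau_1h^{2k-1}+\tau_2h^{2k-2}\big)\Big)\\
&\times\big(\|\cL^{k+1}u_0\|+\|\cL^{k+1/2}u_1\|\big).
\end{align*}
\end{corollary}
\begin{proof}
Sum over dyadic bands $(\mu/2,\mu]$. If $\mu h\le1$, use Theorem \ref{thm:wave}. If $\mu h>1$, then \eqref{eq:sob} gives $\|Iz\|_{l^2}\lesssim(\mu h)^2\|z\|$ on the band. By \eqref{eq:stab}, the relative error of that band is at most $C(\mu h)^{2k}(1+\mu t)$. The sum converges because the data have $2k+2$ derivatives and only $2k+1$ are used.
\end{proof}

Source terms are covered by Duhamel's formula.

\begin{remark}
For a mesh obtained by uniformly subdividing cells of size $H$, we have $\delta\lesssim\eta^{2k}(1+1/(\omega H))^2$. Thus the order $2k$ is lost only if the mesh is distorted on a scale shorter than the wavelength.
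\end{remark}

\subsection{The parabolic problem}

\begin{theorem}
For $u_t+\cL u=0$ with $u_0\in S_\omega$ and $\eta\le1$,
\[
\sup_{t\ge0}\|u_h(t)-u(t)\|_{l^2}\lesssim\eta\eps\|u_0\| .
\]
\end{theorem}
\begin{proof}
Reduce to one band and to $\eta\le\eta_0$ as before. Both semigroups are contractions, so \eqref{eq:out} bounds the components under $\Pi_0$ and $\Pi_2$. Now $\theta_h'+\cL_h\theta_h=-\mathcal Zu$, and $\cL_h\ge\omega^2/16$ on the range of $\Pi_1$. By \eqref{eq:mid}, $\|\theta_h(t)\|_{l^2}\lesssim\delta\|u_0\|$.
\end{proof}

\subsection{The linear Schr\"odinger equation}

\begin{theorem}
For $iu_t=\cL u$ with $u_0\in S_\omega$ and $\eta\le1$, and for all $t\ge0$,
\[
\|u_h(t)-u(t)\|_{l^2}\lesssim(\eta\eps+\omega^2t\delta)\|u_0\| .
\]
\end{theorem}
\begin{proof}
Argue in the same way in the complexified spaces. Both evolutions are unitary, and $i\theta_h'-\cL_h\theta_h=\mathcal Zu$.
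\end{proof}

\section{A diagonal mass matrix without loss of order}\label{sec:cure}

The terms with $\tau_1$ and $\tau_2$ are not forced by the space $V^h$ or by the diagonal mass matrix. They can be removed by changing the degrees of freedom inside each cell. The first exactness condition in \eqref{eq:exact} below is modeled on the one used for tetrahedra in \cite{GMV}.

Let $R$ be the orthogonal projection onto $V^h$ for the form $A^1=A+(\cdot,\cdot)$.

\begin{theorem}\label{thm:cure}
Let $k\ge4$ if $d=3$, and $k\ge5$ if $d=2$. For small $h$ there is an inner product $m$ on $V^h$ with the following properties. It is uniformly equivalent to $(\cdot,\cdot)$, and it is diagonal in a basis supported on the same cells as the nodal basis. If
\[
m(u_h'',v)+A(u_h,v)=0\quad\forall v\in V^h,\qquad u_h(0)=Ru_0,\quad u_h'(0)=Ru_1,
\]
the data are as in Theorem \ref{thm:wave}, and $\eta\le\eta_0$, then
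\[
\|u_h(t)-u(t)\|\lesssim(\eta^{k+1}+\omega t\,\eta^{2k})\big(\|u_0\|+\|\cL^{-1/2}u_1\|\big).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: construction.} We work with one component on one cell. Let $\cP_j\subset Q^j$ consist of the functions $\pi\circ B_K$ with $\pi$ a polynomial of total degree at most $j$. Let $\mathcal B\subset Q^k$ be the subspace of functions that vanish on $\partial\hat K$. The assumption on $k$ is exactly the condition
\[
\dim\cP_{k-1}\le(k-1)^d=\dim\mathcal B .
\]
Put $b(u,v)=c_0h_K^d\sum uv$, where the sum is over the nodes on $\partial\hat K$. Choose $c_0>0$ so small that $q=(\cdot,\cdot)_K-b$ is uniformly positive definite on $Q^k$. Let $\mathcal U$ be the $q$-orthogonal complement of $\cP_{k-2}$ in $Q^k$. Let $\mathcal S\subset\mathcal U$ be that of $\cP_{k-1}$ in $\cP_k$.

Suppose first that $\rho\det D\Phi_K$ is constant. Then $\mathcal S\cap\mathcal B=0$. Indeed, if $\pi\circ B_K$ lies in both spaces, then $\int|\nabla\pi|^2=-\int\pi\Delta\pi=0$.

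A nonzero $f\in\cP_{k-2}$ is not orthogonal to $f\prod_i(1-\xi_i^2)\in\mathcal B$. Hence $\mathcal B\cap\mathcal U$ has dimension $\ell=\dim\mathcal B-\dim\cP_{k-2}$. The space $\cP_{k-1}\cap\mathcal U$ has dimension at most $\ell$. Both spaces inject into $\mathcal U/\mathcal S$, and a generic subspace of codimension $\ell$ in this quotient meets both images trivially. Its preimage $\mathcal N$ satisfies
\[
\mathcal S\subset\mathcal N\subset\mathcal U,\qquad \mathcal N\oplus\mathcal B=Q^k,\qquad \mathcal N\cap\cP_{k-1}=0 .
\]
Let $\Lambda$ be a projection with kernel $\mathcal N$ whose range contains $\cP_{k-1}$, and put
\[
m_K(u,v)=b(u,v)+q(\Lambda u,\Lambda v).
\]
As degrees of freedom, take the values at the boundary nodes of the cell and the coordinates of $\Lambda v$ in a $q$-orthonormal basis of the range of $\Lambda$. They are unisolvent because $\mathcal N\oplus\mathcal B=Q^k$. They give the same space $V^h$, and they diagonalize $m=\sum_Km_K$.

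For $f\in\cP_{k-1}$, the error $E_K=(\cdot,\cdot)_K-m_K$ satisfies $E_K(f,v)=q(f,v-\Lambda v)$. Therefore
\begin{equation}\label{eq:exact}
E_K=0\quad\text{on }\cP_{k-2}\times Q^k\quad\text{and on }\cP_{k-1}\times\cP_k .
\end{equation}

The spaces $\cP_j,\mathcal U,\mathcal S$ have fixed dimensions and depend continuously on the shape of the cell and on the weight. The transversality conditions are open. Hence each choice of $\Lambda$ extends continuously to nearby shapes and weights. The normalized shapes form a compact set, and $\rho\det D\Phi_K$ is constant up to $O(h)$. A finite cover therefore gives the construction, with uniform constants, for all small $h$.

\emph{Step 2: error estimate.} Define $\cL_h$ by $m$ and $A$, and let $\iota$ be the inclusion. Use $R$ in place of $I$ on $S_{4\omega}$, and keep nodal interpolation for the functions called $y$. Take $\eps=\eta^k$ and $\delta=\eta^{2k}$. Sections \ref{sec:ell} and \ref{sec:main} then apply unchanged once we have verified Lemmas \ref{lem:res} and \ref{lem:rough}.

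Since $\cP_k\subset Q^k$, standard approximation and duality give
\[
\|z-Rz\|+h\|z-Rz\|_1\lesssim h^{k+1}\|z\|_{k+1}.
\]
This is the first claim of Lemma \ref{lem:rough}. The proof of \eqref{eq:rough} is as before, because $E_K(\cdot,1)=0$ and $|A(y-Iy,v)|\lesssim h\|y\|_2\|\nabla v\|$.

For Lemma \ref{lem:res}, put $f=\cL w$, $g=f+w$ and $E=\sum_KE_K$. The residual is now
\[
\cR(w,v)=A(Rw,v)-m(Rf,v)=(g-Rg,v)+E(Rf,v).
\]
Using local polynomial approximation, write $Rf=f_0+f_1+f_2+f_3$ on each cell, with $f_0\in\cP_{k-2}$, $f_1\in\cP_{k-1}$, $f_2\in\cP_k$ and $f_3\in Q^k$. This can be done so that
\[
\|f_j\|\lesssim\omega^2\eta^{k-2+j}\|w\|,\qquad j=1,2,3 .
\]
By \eqref{eq:exact} we may drop $f_0$, and we may subtract any element of $\cP_1$ from $v$ on each cell. This proves \eqref{eq:r1} and \eqref{eq:r3}.

For \eqref{eq:r2}, decompose $Rz$ in the same way. By \eqref{eq:exact}, only pairs whose indices are positive and have sum at least $4$ contribute to $E(Rf,Rz)$. They are $O(\omega^2\eta^{2k}\|w\|\|z\|)$. Finally, with $\zeta=(1+\cL)^{-1}z$,
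\[
(g-Rg,Rz)=(g-Rg,Rz-z)+A^1(g-Rg,\zeta-R\zeta).
\]
This obeys the same bound, because $\|\zeta\|_{k+1}\lesssim\omega^{k-1}\|z\|$ by \eqref{eq:reg}.
\end{proof}

This scheme uses the exact stiffness matrix, and its basis is not a tensor product basis. We make no claim about its practical efficiency.

\section{Examples attaining the bounds}\label{sec:sharp}

On uniform grids the phase error has order exactly $2k$ \cite{AW}. We now show that the two reduced orders also occur for the standard method. Let $\Omega=(\mathbb R/2\pi\mathbb Z)^d$, and consider $u_{tt}=\Delta u$ with the solution
\[
u=\cos(\omega x)\cos(\omega t),
\]
where $x$ is the first coordinate and $\omega$ is a positive integer.

\begin{theorem}\label{thm:sharp}
Let $k\ge2$ and $d\in\{2,3\}$. There is $c>0$ with the following property. For every $\omega$ and every large $N\in4\mathbb N$, there is a uniformly shape-regular multilinear mesh with spacing $h=2\pi/(\omega N)$ such that
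\[
\|u_h(t)-u(t)\|_{l^2}\ge c\,\omega t\,(\omega h)^{2k+1-d}
\]
whenever $\omega t\in\pi/2+\pi\mathbb N$ and $\omega t(\omega h)^{2k+1-d}\le c$. For $d=3$, the root mean square of the error over the first period is at least $c(\omega h)^k$.
\end{theorem}

A mesh for $\omega=1$ can be shrunk by the factor $\omega$ and repeated periodically. This only rescales time in the discrete solution. It is therefore enough to treat $\omega=1$.

\subsection{Reduction to one number}
Let $U=\cos x$, so that $TU=U/2$. In both examples $\delta$ is comparable to $h^{2k+1-d}$. By \eqref{eq:D} and the identity $T_hIU=IU/2+\cD U$,
\begin{equation}\label{eq:Gamma}
\Gamma:=\langle\cD U,IU\rangle_h=-\tfrac14\cR(U,IU)+A_h^1(\cD U,\cD U).
\end{equation}
We show that the first assertion of the theorem follows from $|\Gamma|\gtrsim\delta$.

Expand $IU=\sum c_j\varphi_j$ in orthonormal eigenfunctions of $\cL_h$ with frequencies $\nu_j$, and put $\theta_j=(1+\nu_j^2)^{-1}$. Then
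\[
\Gamma=\sum c_j^2(\theta_j-\tfrac12),\qquad
\sum c_j^2(\theta_j-\tfrac12)^2=\|\cD U\|_{l^2}^2\lesssim h^2\delta .
\]
By Lemma \ref{lem:low}, each $\nu_j$ is either within $C\delta$ of $1$ or at a fixed positive distance from $1$. Frequencies of the second kind contribute $O(h^2\delta)$ to $\Gamma$. Hence, by the Cauchy--Schwarz inequality, $|\Gamma|\gtrsim\delta$ implies that $\sum c_j^2(\nu_j-1)^2\gtrsim\delta^2$, where the sum is over the first kind.

The error is given exactly by
\begin{equation}\label{eq:exp}
\|u_h(t)-u(t)\|_{l^2}^2=\sum_jc_j^2(\cos\nu_jt-\cos t)^2 .
\end{equation}
If $\cos t=0$ and $t\delta$ is small, then for frequencies of the first kind
\[
|\cos\nu_jt|=|\sin((\nu_j-1)t)|\gtrsim t|\nu_j-1| .
\]
This gives the assertion.

\subsection{Hexahedral meshes}
Take the vertices
\[
h\big(i,\ j+\tfrac14(-1)^{i+j},\ l+\tfrac14(-1)^{i+l}\big),\qquad i,j,l\in\mathbb Z .
\]
On the cell with lowest index $(i,j,l)$, we have $x=x_K+h\xi_1/2$ and $J=h\mathcal A/2$. Here $\mathcal A$ is the first component of $N_1$,
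\[
\mathcal A=\tfrac{h^2}4\big(1+\tfrac12(-1)^{i+j}\xi_1\big)\big(1+\tfrac12(-1)^{i+l}\xi_1\big).
\]
The function $IU$ depends only on $x$, and the mean of $\mathcal A$ over $j$ and $l$ is $h^2/4$. Hence $\cR(U,IU)$ has the same value as on the Cartesian mesh. By \eqref{eq:r2} for that mesh, it is $O(h^{2k})$.

On each cell, let
\[
v=\pm(1-\xi_1^2)\xi_1^{k-2}(1-\xi_2^2)(1-\xi_3^2).
\]
Then $v\in V^h$ and $\en v\lesssim h^{-1}$. In \eqref{eq:id}, the terms with index $2$ and $3$ vanish, and $[r_1(U),G_1(v)]=O(h^{k+2})$. Modulo polynomials of degree $k$ in $\xi_1$,
\[
G_1(U)=\mathcal A\,U'=\pm\frac{h^2}{16}\,\frac{(h/2)^{k-1}}{(k-1)!}\,U^{(k)}(x_K)\,\xi_1^{k+1}+O(h^{k+2})
\]
in $C^1$. By Lemma \ref{lem:1d}, the sign of $v$ can be chosen on each cell so that
\[
\cR_K(U,v)\ge ch^{k+1}|U^{(k)}(x_K)|-Ch^{k+2}.
\]
Summing over the cells gives $\cR(U,v)\gtrsim h^{k-2}$. By \eqref{eq:D}, $\en{\cD U}\gtrsim h^{k-1}$. Now \eqref{eq:Gamma} gives $\Gamma\gtrsim h^{2k-2}$, as required.

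For the last assertion of the theorem, note that $\en{\Pi\cD U}\lesssim\|\cD U\|_{l^2}\lesssim h^k$. Hence $\en{(1-\Pi)\cD U}\gtrsim h^{k-1}$. The inverse inequality then gives $\sum_{\nu_j>2}c_j^2\gtrsim h^{2k}$. The integral $\int_0^{2\pi}(\cos\nu t-\cos t)^2dt$ has a positive lower bound for $\nu\ge2$, so the assertion follows from \eqref{eq:exp}.

\subsection{Quadrilateral meshes}
We first find the leading term of $\cR_K(U,IU)$ on a bilinear cell with coordinates $(x,y)$. As in the proof of \eqref{eq:loc2}, we may replace $IU$ by $U$ in \eqref{eq:id} at a cost of $O(h^{2k+2})$.

Along a grid line in the direction $\xi_i$, put $a=\partial_ix$. Put $n=\partial_1\partial_2y$ if $i=1$ and $n=-\partial_1\partial_2y$ if $i=2$. The Taylor coefficients of order $j$ of $U$ and of $G_i(U)$ along the line are
\[
\frac{a^jU^{(j)}}{j!}\qquad\text{and}\qquad \frac{j\,n\,a^{j-1}U^{(j)}}{j!}+O(h^{j+1}).
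\]
By Lemma \ref{lem:1d}, the line contributes
\[
\gamma_k\,n\,a^{2k}\sum_{j+l=2k+1,\ j>k}\frac{l-j}{j!\,l!}\,U^{(j)}U^{(l)}+O(h^{2k+2}).
\]
In every term, $U^{(j)}U^{(l)}=(-1)^kUU'$ and $l<j$. Hence, with a constant $\gamma\ne0$,
\begin{equation}\label{eq:2d}
\cR_K(U,IU)=\gamma\sin(2x_K)\,\partial_1\partial_2y\,\Big(Q\big((\partial_1x)^{2k}\big)-Q\big((\partial_2x)^{2k}\big)\Big)+O(h^{2k+2}).
\end{equation}
Here $x_K$ is any value of $x$ on $K$, and $Q$ acts in the transverse variable.

Let $\phi_j=\cos(j\pi/2)$ and $\psi_j=\sin(j\pi/2)$, and take the vertices
\[
h\Big(i+\tfrac18(-1)^i\phi_j,\ \ j+\tfrac18(-1)^i\psi_j\sin(2ih)\Big).
\]
These cells are uniformly shape regular. On the cell $(i,j)$, let $\phi(\xi_2)$ be the linear interpolant of $\phi_j$ and $\phi_{j+1}$. Then
\[
\partial_1x=\tfrac h2\big(1-\tfrac14(-1)^i\phi\big),\qquad
\partial_1\partial_2y=-\tfrac h{16}(-1)^i(\psi_{j+1}-\psi_j)\sin(2ih)+O(h^2),
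\]
and $(\partial_2x)^{2k}$ does not depend on $i$.

Add \eqref{eq:2d} for two consecutive values of $i$. Up to $O(h^{2k+2})$, the result is a fixed nonzero multiple of
\[
h^{2k+1}\sin^2(2ih)\,(\psi_{j+1}-\psi_j)\,Q\big((1+\phi/4)^{2k}-(1-\phi/4)^{2k}\big).
\]
For each of the four values of $j$ modulo $4$, the function $\phi$ has the sign of $\psi_{j+1}-\psi_j$ on the cell. The product of the last two factors is therefore positive. Summing over the cells gives $|\cR(U,IU)|\gtrsim h^{2k-1}$.

Since $\tau_2=0$, Lemma \ref{lem:ell} gives $A_h^1(\cD U,\cD U)\lesssim h^{2k}$. By \eqref{eq:Gamma}, $|\Gamma|\gtrsim h^{2k-1}$. This completes the proof of Theorem \ref{thm:sharp}. \qed

The distortion of this mesh is modulated with half the wavelength as its period, which is the Bragg condition. A dispersion analysis on one fixed pattern of cells does not see this effect.

\section{Concluding remarks}\label{sec:end}

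For acoustic and elastic waves in piecewise smooth media, the nodal error of the $Q^k$ spectral element method consists of a part that stays bounded in time and a part proportional to the number of periods. The second part has order $2k$ on smoothly mapped grids, $2k-1$ on general quadrilateral meshes and $2k-2$ on general hexahedral meshes, and these orders are sharp. The loss is governed by the two computable quantities $\tau_1$ and $\tau_2$. We have not treated time discretization, approximated geometry, point sources or boundaries with edges. We do not know whether the constant in the discrete Korn inequality is bounded uniformly in $k$.

\end{document}
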